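\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{section}

\newcommand{\Prj}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\stabcorr}{\textnormal{stab.corr}}
\newcommand{\stabirr}{\textnormal{stab.irr}}
\newcommand{\prim}{\textnormal{prim}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The stable correspondence degree of hypersurfaces]{A short computation of the stable correspondence degree of two hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\subsubsection*{Abstract} We give a short proof of Passeri's formula for the stable correspondence degree of two very general hypersurfaces of large degree. The main step is to evaluate the trace of one canonical form, on a hypersurface of twice the dimension, at suitable tangent vectors. No earlier result on measures of irrationality or on subvarieties of general hypersurfaces is assumed.

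\section*{Introduction}

Measures of irrationality \cite{BDELU} compare a variety with projective space, and the measures of association of Lazarsfeld and Martin \cite{LM} compare it with another variety of the same dimension. Passeri \cite{Passeri} removed the restriction on the dimensions, and computed the resulting invariant for very general hypersurfaces. This note gives a simpler proof of that result.

We recall the definitions. A \textit{correspondence} between two varieties of the same dimension is an irreducible subvariety of their product which is dominant and generically finite over each factor. For projective varieties $X,Y$ of dimensions $m,n\ge 1$, the \textit{stable correspondence degree} is
\[
\stabcorr(X,Y):=\min\big\{\deg(Z\to X\times\Prj^r)\cdot\deg(Z\to Y\times\Prj^s)\big\},
\]
where $m+r=n+s$ and $Z$ runs over the correspondences between $X\times\Prj^r$ and $Y\times\Prj^s$. The \textit{stable degree of irrationality} $\stabirr(X)$ of Bastianelli \cite{Bastianelli} is the least degree of a dominant rational map $X\times\Prj^r\dashrightarrow\Prj^{m+r}$, over all $r\ge0$.

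\begin{theoremalpha}[{\cite[Theorem A]{Passeri}}]\label{main}
If $X\subset\Prj^{m+1}$ and $Y\subset\Prj^{n+1}$ form a very general pair of hypersurfaces of degrees $d\ge 2m+2$ and $e\ge 2n+2$, then
\[
\stabcorr(X,Y)=\stabirr(X)\cdot\stabirr(Y)=(d-1)(e-1).
\]
\end{theoremalpha}

We deduce this from a bound in which $Y\times\Prj^s$ is replaced by any variety chosen before $X$.

\begin{theoremalpha}\label{fixed}
Let $B$ be a smooth projective variety defined over an algebraically closed subfield $\Bbbk\subset\CC$. Let $X\subset\Prj^{m+1}$ be a hypersurface of degree $d\ge 2m+2$ whose coefficients are algebraically independent over $\Bbbk$. If a subvariety $Z\subset B\times X$ dominates both factors and is generically finite over $B$, then
\[
\deg(Z\to B)\ge d-1.
\]
\end{theoremalpha}

\noindent The case $B=\Prj^m$ is due to Yang \cite{Yang}, and the case where $B$ is a very general hypersurface of dimension $m$ and degree $\ge 2m+2$ is due to Lazarsfeld and Martin \cite{LM}.

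The proofs in \cite{BDELU,Yang,LM,Passeri} all start from an observation of Bastianelli, Cortini and De Poi \cite{BCD}, and so does ours: if $Z$ has small degree over $B$, then its general fiber lies on a line. The difficulty is to show that the residual points in which this line meets $X$ do not move. Those papers study the subvariety swept out by the residual points. They compare the positivity of its canonical bundle, which comes from work of Ein \cite{Ein} and Voisin \cite{Voisin}, with a ramification estimate for the family of lines. In \cite{Passeri} this settles one of two cases. The other needs the theorem of \cite{LM}, and a further theorem excluding non-constant rational maps $Y\dashrightarrow X$.

We replace all of this by a rank count. We realize $X$ as a linear section of a hypersurface $V$ of dimension $2m$, and we let the linear section vary. There is then enough room to hold any one residual point still while moving another in $m$ independent directions. Since there are at most $m$ residual points, we can choose tangent vectors that kill all terms but one in the trace of a canonical form of $V$, and this contradicts a simple vanishing lemma. So the form is not asked to separate points, and it is enough that $K_V=\mathcal O_V(d-2m-2)$ be globally generated. Besides basic Hodge theory, we quote only the trace of holomorphic forms and Griffiths' description of the cohomology of a hypersurface.

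The idea of making special points general by passing to a larger hypersurface is due to Riedl and Yang \cite{RY}. Huang, Kadets and Martin \cite{HKM} combined it with traces to obtain Cayley--Bacharach conditions for zero-cycles in a given rational equivalence class. We use it infinitesimally, exploiting the action of the linear group in the manner of Voisin \cite{Voisin}. What we add is the choice of tangent vectors just described, and a form of the Hodge-theoretic independence used in \cite{LM} that allows auxiliary parameters.

In \S\ref{section 1} we fix the set-up and prove two lemmas, and in \S\ref{section 2} we prove both theorems. The separate results of \cite{Passeri} on abelian surfaces are not discussed. Varieties are irreducible and, unless otherwise stated, complex.

\section{First remarks on families of zero-cycles}\label{section 1}

By a \textit{family of zero-cycles} on a smooth projective variety $V$, parametrized by a variety $T$, we mean an effective cycle on $T^\circ\times V$ whose support is finite and \'etale over $T^\circ$, where $T^\circ\subset T$ is a smooth dense Zariski-open subset. Parameters will always be taken in $T^\circ$. Locally in the classical topology, the family has the form $\sum c_jq_j$, where the $c_j$ are positive integers and the $q_j$ are holomorphic maps to $V$ with pairwise distinct values.

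\subsection*{Set-Up} Let $B,X,Z$ be as in Theorem \ref{fixed}, and put $\delta:=\deg(Z\to B)$. Write $R_j$ for the space of forms of degree $j$ in $x_0,\dots,x_{m+1}$. There exist a smooth variety $U$, a smooth morphism
\[
F:U\to R_d,\qquad u\mapsto F_u,
\]
with every $X_u:=\{F_u=0\}$ smooth, and a family of zero-cycles
\[
Z_{b,u}=p_1(b,u)+\dots+p_\delta(b,u)
\]
on $\Prj^{m+1}$ parametrized by $B\times U$, such that:
\begin{enumerate}
\item[(i)] $p_i(b,u)\in X_u$, and $b\mapsto p_i(b,u)$ is a submersion to $X_u$;
\item[(ii)] $\GL_{m+2}$ acts on $U$, with $F_{gu}=F_u\circ g^{-1}$ and $Z_{b,gu}=gZ_{b,u}$.
\end{enumerate}
This is the usual spreading out. Over a dense open subset of $B$, the variety $Z$ is finite \'etale over $B$ and smooth over $X$. These data are defined over a finitely generated extension of $\Bbbk$, so they spread out over a $\Bbbk$-variety $U$ with that function field. The map $F$ is dominant because the coefficients of $X$ are algebraically independent, so it is smooth after shrinking $U$. Extending scalars to $\CC$ gives (i). To get (ii), replace $U$ by $\GL_{m+2}\times U$ and translate the family.

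\subsection{Traces of canonical forms}
Let $V$ have dimension $N$. The \textit{trace} of $\omega\in H^{N,0}(V)$ along a family $\sum c_jq_j$ is the form
\[
\Tr\omega:=\sum c_j\,q_j^*\omega
\]
on $T^\circ$. If $T$ is smooth and projective, $\Tr\omega$ extends holomorphically to $T$. Its class is then the image of $\omega$ under the map $H^N(V)\to H^N(T)$ induced by the closure of the cycle, and this map is defined over $\QQ$. See \cite{Mumford} and \cite[\S10.2]{VoisinBook}.

Fix a smooth projective variety $B$. We call a smooth hypersurface $V\subset\Prj^{N+1}$, $N\ge1$, \textit{independent of $B$} if, for every $i>0$, no non-zero $\QQ$-linear map
\[
\varphi:H^N_\prim(V,\QQ)\to H^i(B,\QQ)
\]
sends $H^{N,0}(V)$ into $H^{i,0}(B)$ after complexification.

\begin{lemma}\label{vanishing}\leavevmode
\begin{enumerate}
\item If $d\ge N+2$, the equations of hypersurfaces independent of $B$ are dense, in the classical topology, among all forms of degree $d$ on $\Prj^{N+1}$.
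\item Let $V$ be independent of $B$, and let $S$ be any smooth variety. For every family of zero-cycles on $V$ parametrized by $B\times S$ and every $\omega\in H^{N,0}(V)$,
\[
(\Tr\omega)(w_1,\dots,w_N)=0\quad\text{whenever $w_1$ is tangent to $B$.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Delta$ be a small ball of equations $\Phi$ of smooth hypersurfaces, and identify their cohomology groups by parallel transport. Let $\Omega$ generate $H^0(K_{\Prj^{N+1}}(N+2))$. By Griffiths' theorem (\cite{Griffiths}, \cite[\S6.1]{VoisinBook}), the primitive cohomology of $\{\Phi=0\}$ is spanned over $\CC$ by the classes
\[
\Res\frac{A\,\Omega}{\Phi^{j+1}},\qquad j\ge0,\quad \deg A=jd+(d-N-2),
\]
and those with $j=0$ form $H^{N,0}$. Since $d-N-2\ge0$, all these classes are linear combinations of derivatives, with respect to the coefficients of $\Phi$, of those with $j=0$.

For a given $\varphi$, the condition $\varphi(H^{N,0})\subset H^{i,0}(B)$ defines a closed analytic subset of $\Delta$. If this subset is all of $\Delta$, differentiation shows that the whole image of $\varphi$ lies in $H^{i,0}(B)$. That space contains no non-zero rational class, so $\varphi=0$. There are only countably many $\varphi$, and Baire's theorem concludes the proof.

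(2) By continuity we may replace $S$ by a smooth projective birational model. For $i>0$, consider the K\"unneth component
\[
\gamma_i:H^N_\prim(V,\QQ)\to H^i(B,\QQ)\otimes H^{N-i}(S,\QQ)
\]
of the map induced by the family. It sends $H^{N,0}(V)$ into $H^{i,0}(B)\otimes H^{N-i,0}(S)$. By independence, its contraction with any linear form on $H^{N-i}(S,\QQ)$ is zero, so $\gamma_i=0$. Hence $\Tr\omega$ is pulled back from $S$.
\end{proof}

\subsection{Collinear points}
A finite set $\Gamma\subset\Prj^{m+1}$ satisfies the \textit{Cayley--Bacharach condition in degree $r\ge0$} if every form of degree $r$ vanishing at all but one of its points vanishes at the last one too. We include a proof of the following known fact.

\begin{lemma}[{\cite[Lemma 2.4]{BCD}}]\label{collinear}
If such a set $\Gamma$ is non-empty, then $\#\Gamma\ge r+2$. If also $\#\Gamma\le 2r+1$, then $\Gamma$ is collinear.
\end{lemma}

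\begin{proof}
A product of $r$ linear forms separates a point from any $r$ or fewer others, which gives the first statement. We prove the second by induction on $r$, the case $r=0$ being vacuous. For any line $\ell$, the set $\Gamma\setminus\ell$ satisfies the condition in degree $r-1$, as one sees by multiplying by a general linear form vanishing on $\ell$. Suppose that $\Gamma$ is not collinear, and take $\ell$ through two of its points. By induction, $\Gamma\setminus\ell$ lies on a line $\ell'$. Then $\Gamma\setminus\ell$ and $\Gamma\setminus\ell'$ are disjoint and non-empty. Each has at least $r+1$ points, so $\#\Gamma\ge2r+2$, a contradiction.
\end{proof}

\section{Correspondences with very general hypersurfaces}\label{section 2}

\begin{proof}[Proof of Theorem \ref{fixed}]
We use the Set-Up, and assume for contradiction that $\delta\le d-2$.

Suppose that $X_u$ is independent of $B$. Lemma \ref{vanishing}(2), with $S$ a point, gives $\sum p_i^*\omega=0$ on $B$ for every section $\omega$ of $K_{X_u}=\mathcal O_{X_u}(d-m-2)$. The $p_i$ are submersions, so $Z_{b,u}$ satisfies the Cayley--Bacharach condition in degree $d-m-2$. As $\delta\le 2(d-m-2)+1$, Lemma \ref{collinear} shows that $\delta\ge d-m$ and that $Z_{b,u}$ spans a line $\ell_{b,u}$. Such $u$ are dense, by Lemma \ref{vanishing}(1) and the openness of $F$, so every $Z_{b,u}$ spans a line.

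The general $\ell_{b,u}$ is not contained in $X_u$, by (i) and because $X_u$ is not uniruled. We thus obtain a family of residual cycles, parametrized by $B\times U$:
\[
Q_{b,u}:=X_u\cdot\ell_{b,u}-Z_{b,u}=\sum_{j=1}^k c_j\,q_j(b,u).
\]
Its degree satisfies $2\le d-\delta\le m$. In particular $k\le m$.

\begin{claim}
The points $q_j(b,u)$ are locally constant as functions of $b$.
\end{claim}

The Claim finishes the proof. Indeed, fix a general $u$ and let $b$ vary in a small open set. If $k\ge2$, then $\ell_{b,u}$ is the fixed line through $q_1$ and $q_2$. If $k=1$, then $c_1\ge2$, so $\ell_{b,u}$ is tangent to $X_u$ at the fixed point $q_1$. Either way $p_1(b,u)$ stays in a fixed hyperplane, contradicting (i).

To prove the Claim, suppose that the derivative of $q_1$ along $B$ is non-zero at $(b,u)$. Moving this point slightly, we may assume that the derivatives along $B$ of the pairs $(q_1,q_j)$ have constant rank near it. For fixed $u$ and $j\ne1$, the pair $(q_1,q_j)$ determines the line $\ell_{b,u}$, and so determines $p_1$ up to finitely many choices. By (i), it follows that
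\begin{equation}\label{pairs}
(dq_1,dq_j)\ \text{ has rank at least $m$ on $T_bB$,}\qquad j=2,\dots,k.
\end{equation}
Choose coordinates so that all the $q_j$ lie in the affine chart $x_0=1$.

\subsubsection*{Step 1: a hypersurface of dimension $2m$}
Introduce variables $y_1,\dots,y_m$, and let $V\subset\Prj^{2m+1}$ be defined by a form of degree $d$
\[
\Phi(x,y)=F_u(x)+\sum_{\alpha=1}^m y_\alpha G_\alpha(x)+(\text{terms of order $\ge2$ in $y$}),
\]
to be chosen in Step 2. Each $L=(L_1,\dots,L_m)\in R_1^{\oplus m}$ gives a linear section $y=L(x)$ of $V$. Since $F$ is a smooth morphism, the fiber product
\[
\big\{(L,u')\in R_1^{\oplus m}\times U\ \big|\ \Phi(x,L(x))=F_{u'}(x)\big\}
\]
is smooth. Let $S$ be its component through $(0,u)$. The images of the cycles $Q_{b',u'}$ under the embeddings $x\mapsto(x,L(x))$ form a family of zero-cycles on $V$ parametrized by $B\times S$.

The tangent space to $B\times S$ at $(b,0,u)$ is
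\[
W=\Big\{(v,L,\xi)\in T_bB\oplus R_1^{\oplus m}\oplus T_uU\ \Big|\ dF(\xi)=\sum L_\alpha G_\alpha\Big\},
\]
where $dF:T_uU\to R_d$ is the differential of $F$. The derivative of the $j$-th point of the family is
\[
D_j:W\to T_{q_j}V\subset\CC^{m+1}\oplus\CC^m,\qquad D_j(v,L,\xi)=\big(dq_j(v,\xi),\,L(q_j)\big).
\]
Since $dF$ is surjective, every $L$ occurs in some element of $W$. So for $j\neq1$ the pair $(L(q_1),L(q_j))$ takes all values in $\CC^{2m}$, and it vanishes on $T_bB$. Together with \eqref{pairs}, this gives $\rank(D_1,D_j)\ge3m$. On the other hand $\rank D_j\le\dim T_{q_j}V=2m$, where $V$ is smooth at $q_j$ because $X_u$ is. Therefore
\begin{equation}\label{room}
\dim D_1(\ker D_j)\ge m,\qquad j=2,\dots,k.
\end{equation}

\subsubsection*{Step 2: the choice of $V$}
We arrange that $D_1$ is surjective and that $V$ is smooth and independent of $B$.

By (ii), the map $\xi\mapsto dq_1(0,\xi)$ sends $T_uU$ onto $T_{q_1}\Prj^{m+1}$. Differentiating $F_u(q_1)=0$, we see that the preimage of $T_{q_1}X_u$ consists of those $\xi$ for which the form $dF(\xi)$ vanishes at $q_1$. The ideal of a point is generated by linear forms, and $dF$ is surjective. So this preimage is spanned by vectors $\xi$ such that $dF(\xi)=lG$, with $l\in R_1$ vanishing at $q_1$ and $G\in R_{d-1}$ (possibly zero). Among them choose $\xi_1,\dots,\xi_m$ mapping to a basis of $T_{q_1}X_u$. Write $dF(\xi_\alpha)=l_\alpha G_\alpha$, and use these $G_\alpha$ in $\Phi$.

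The vectors $\big(0,(0,\dots,l_\alpha,\dots,0),\xi_\alpha\big)$ now lie in $W$, and their images under $D_1$ span $T_{q_1}X_u\oplus0$. As $L(q_1)$ takes all values in $\CC^m$, we get $\rank D_1=2m$.

The spaces $W$ form a vector bundle as $(u,\Phi)$ varies, so this rank condition is open. Since $F$ is a submersion, any small change of $\Phi$ can be accompanied by a small change of $u$ preserving $\Phi(x,0)=F_u(x)$. As $d\ge2m+2$, Lemma \ref{vanishing}(1) lets us assume in addition that $V$ is smooth and independent of $B$.

\subsubsection*{Step 3: the trace}
Take $w_1\in T_bB$ with $D_1w_1\ne0$. By \eqref{room} and the inequality $k\le m$, we can choose successively
\[
w_2\in\ker D_2,\quad\dots,\quad w_k\in\ker D_k
\]
so that $D_1w_1,\dots,D_1w_k$ are linearly independent. Since $D_1$ is surjective, we can add $w_{k+1},\dots,w_{2m}\in W$ so that $D_1w_1,\dots,D_1w_{2m}$ is a basis of $T_{q_1}V$. Let $\omega$ be a section of $K_V=\mathcal O_V(d-2m-2)$ which does not vanish at $q_1$. In the sum
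\[
(\Tr\omega)(w_1,\dots,w_{2m})=\sum_{j=1}^k c_j\,\omega(D_jw_1,\dots,D_jw_{2m})
\]
the first term is non-zero, and every other term vanishes because $D_jw_j=0$. But $w_1$ is tangent to $B$, so the sum is zero by Lemma \ref{vanishing}(2). This contradiction proves the Claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As the pair is very general, we may take the coefficients of the two equations to be jointly algebraically independent over $\QQ$. Let $\Bbbk$ be the algebraic closure of the field generated by the coefficients of $Y$.

Let $Z$ be a correspondence between $X\times\Prj^r$ and a smooth projective variety $B$ defined over $\Bbbk$. Theorem \ref{fixed} applies to the image of $Z$ in $B\times X$, and gives $\deg(Z\to B)\ge d-1$. Taking $B=\Prj^{m+r}$ and for $Z$ the graph of a rational map, we find $\stabirr(X)\ge d-1$. Projection from a point of $X$ has degree $d-1$, so $\stabirr(X)=d-1$. Likewise $\stabirr(Y)=e-1$. Taking instead $B=Y\times\Prj^s$, and then exchanging the roles of $X$ and $Y$, we find
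\[
\stabcorr(X,Y)\ge(d-1)(e-1).
\]
Finally, projections from points give maps
\[
X\times\Prj^n\dashrightarrow\Prj^m\times\Prj^n\dashleftarrow\Prj^m\times Y
\]
of degrees $d-1$ and $e-1$. A dominant component of their fiber product is a correspondence whose two degrees are at most $e-1$ and $d-1$. This gives the opposite inequality.
\end{proof}

\end{document}
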